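\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ThmMain}{Theorem \ref{main}}
\newtheorem*{CorDich}{Corollary \ref{dichotomy}}
\newtheorem*{ThmPower}{Theorem \ref{power}}
\newtheorem*{ThmTwo}{Theorem \ref{ranktwo}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Isom}{Isom}

\title{Asymptotically isometric metrics on lattices of higher rank and marked length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels and Margulis proved that asymptotic, coarsely geodesic invariant metrics on a reductive Lie group differ by a bounded amount. We show that this fails for every uniform lattice of higher rank. The lattice acts geometrically on a proper geodesic space whose metric is asymptotic to the symmetric metric, but not at bounded distance from it. In rank at least four the difference can grow like a power of the distance.

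We deduce that a closed nonpositively curved manifold without Euclidean factor is determined by its marked length spectrum up to bounded error, among coarsely geodesic metrics, if and only if it has rank one. For locally symmetric spaces of rank two we prove that the marked length spectrum determines the distance $d$ up to an error $O(\sqrt d)$.
\end{abstract}

\section{Introduction}

\subsection{Asymptotically isometric metrics}

Let a group $\Gamma$ act on a set $X$ and preserve two quasi-isometric metrics $d_0$ and $d$. We allow $d$ to vanish on distinct points. We compare the two metrics in three ways.
\begin{enumerate}[(1)]
\item They are \emph{coarsely equal} if $d-d_0$ is bounded.
\item They are \emph{asymptotically isometric}, or \emph{asymptotic}, if $d(x,y)/d_0(x,y)\to1$ as $d_0(x,y)\to\infty$.
\item They have the \emph{same marked length spectrum} if $|g|_d=|g|_{d_0}$ for all $g\in\Gamma$, where $|g|_d=\lim_n d(x,g^nx)/n$.
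\end{enumerate}
We have (1) $\Rightarrow$ (2) $\Rightarrow$ (3). The metric $d_0+\sqrt{d_0}$ shows that a converse needs some hypothesis. The usual one is that $d$ is \emph{coarsely geodesic}: there is $C$ such that any two points are the ends of a map $\alpha:[0,T]\to X$, not necessarily continuous, with $|d(\alpha(s),\alpha(t))-|s-t||\le C$.

Under this hypothesis, (2) $\Rightarrow$ (1) holds for $\Z^n$ by Burago \cite{burago} and for hyperbolic groups by Krat \cite{krat}. Abels and Margulis \cite{AM} proved it for reductive Lie groups. Burago and Margulis \cite{oberwolfach} asked whether it holds for word metrics on every finitely generated group. Breuillard \cite{breu} found a nilpotent counterexample, which was analyzed further in \cite{BL}.

The stronger implication (3) $\Rightarrow$ (1) is a coarse form of marked length spectrum rigidity. It is due to Furman \cite{furman} for hyperbolic groups, to Fujiwara \cite{fujiwara} for toral relatively hyperbolic groups, and to Nguyen and Wang \cite{NW} for all non-elementary relatively hyperbolic groups. Wan, Xu and Yang \cite{WXY} proved it for pairs of actions that both have contracting elements, and posed the question for general actions on geodesic spaces.

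These results cover the lattices in simple Lie groups of rank one. As far as we know, neither implication had been decided for any lattice of higher rank, although \cite{AM} applies to the ambient Lie group.

\subsection{Main results}

From now on $(X,d_0)$ is a proper unbounded CAT(0) space on which $\Gamma$ acts faithfully and \emph{geometrically}, that is, properly and cocompactly by isometries. A \emph{competitor} is a $\Gamma$-invariant coarsely geodesic metric $d$ on $X$ that is quasi-isometric to $d_0$ by the identity. A competitor is \emph{properly realized} if it is the pull-back of the metric of a proper geodesic space $Y$, on which $\Gamma$ acts geometrically, under an equivariant map $X\to Y$.

\begin{ThmMain}
Suppose that $X$ is geodesically complete and has no Euclidean factor, and that every geodesic line bounds a flat half-plane. Then there is a properly realized competitor that is asymptotic to $d_0$ but not coarsely equal to it.
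\end{ThmMain}

The theorem applies to uniform lattices acting on
\begin{itemize}
\item symmetric spaces of noncompact type and rank at least two;
\item thick Euclidean buildings of dimension at least two;
\item products of two geodesically complete spaces without Euclidean factors, so for example to $F_2\times F_2$.
\end{itemize}

In rank one the situation is the opposite, with no further assumption on the competitor (Theorem \ref{rankone}). Together the two theorems give a classification.

\begin{CorDich}
Let $M$ be a closed nonpositively curved manifold whose universal cover $(X,d_0)$ has no Euclidean factor, and let $\Gamma=\pi_1(M)$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every competitor with the marked length spectrum of $d_0$ is coarsely equal to $d_0$.
\item Every properly realized competitor asymptotic to $d_0$ is coarsely equal to $d_0$.
\item $M$ has rank one.
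\end{enumerate}
\end{CorDich}

For symmetric spaces we also estimate the error. In the next two statements $X$ is a symmetric space of noncompact type and $\Gamma$ is a uniform lattice in $\Isom(X)^0$.

\begin{ThmPower}
Suppose that $X$ has rank $r\ge4$, and let $a<\frac{r-3}{3r-5}$. There is a properly realized competitor $d$ asymptotic to $d_0$, and there are pairs of points with $d_0\to\infty$, such that $d-d_0\ge d_0^{\,a}$ on these pairs.
\end{ThmPower}

\begin{ThmTwo}
Suppose that $X$ has rank two. If a competitor $d$ has the marked length spectrum of $d_0$, then for some $C$
$$-C\le d-d_0\le C\sqrt{d_0}+C .$$
\end{ThmTwo}

So in rank two, (3) $\Rightarrow$ (2) is true and (2) $\Rightarrow$ (1) is false.

Here is the idea of Theorem \ref{main}. In a flat plane, the graph of a $\frac12$-H\"older function is a coarse geodesic, however many times it bends. Such a path can avoid a sparse family of large balls at no cost. We place balls in an invariant way and charge for crossing them. Long paths go around the balls, so the asymptotics do not change. But a path that starts inside many nested balls has to pay for each of them.

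The space $Y$ that we construct is neither a Cayley graph nor a manifold. We do not decide the question for two word metrics, or two Riemannian metrics, on a lattice of higher rank. We also do not address the isometric rigidity conjecture of Burns and Katok. The positive results do apply to Riemannian competitors (Corollary \ref{manifold}).

Finally, Gromov \cite[2C$_2$(c)]{gromov} asked whether two manifolds with geometric actions of one group are at finite Hausdorff distance when they are quasi-isometric with multiplicative constant arbitrarily close to $1$. The version for geodesic spaces was known to fail for nilpotent groups \cite{BL}. We show that it fails, even non-equivariantly, for uniform lattices in simple Lie groups of higher rank (Corollary \ref{gromovcor}).

We write $|xy|=d_0(x,y)$ and $|g|=|g|_{d_0}$, and we fix a base point $o\in X$. General facts on CAT(0) spaces are from \cite{BH}.

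\section{The case of rank one}

An isometry has \emph{rank one} if it has an axis that bounds no flat half-plane. We quote the following facts.

\begin{lemma}[\cite{ballmann82,BF}]\label{contracting}
Let $h\in\Gamma$ have rank one, with axis $A$ and nearest point projection $\pi:X\to A$. There is $B$ such that, whenever $|\pi x\,\pi y|\ge B$, the segment $[x,y]$ passes within $B$ of every point of $[\pi x,\pi y]$. If $\Gamma$ is not virtually cyclic, then $h$ has three conjugates whose axes pairwise share no endpoint.
\end{lemma}

The first half of the next proof is the argument behind Yang's extension lemma \cite{yang}, which is also the main tool of \cite{WXY}. The averaging in the second half removes the contraction hypothesis on the competitor.

\begin{thm}\label{rankone}
Suppose that $\Gamma$ contains an element of rank one and is not virtually cyclic. Then every competitor $d$ with the marked length spectrum of $d_0$ is coarsely equal to $d_0$.
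\end{thm}

\begin{proof}
Let $A_1,A_2,A_3$ be the three axes of Lemma \ref{contracting}. If a point $x$ projects far from $o$ on two of them, then $[o,x]$ follows both for a long time, which is impossible. So for every $g\in\Gamma$ there is one of the axes, say $A$, on which both $go$ and $g^{-1}o$ project uniformly close to $o$. Let $h$ be the corresponding conjugate, and let $o'$ be the projection of $o$ to $A$. Put
$$\gamma=gh^n,\qquad \ell=n|h|,\qquad A^i=\gamma^igA,\qquad u_i=\gamma^igo',\qquad v_i=\gamma^{i+1}o',$$
where $n$ will be chosen independently of $g$. Let $\tau_i:X\to\R$ be the projection to $A^i$, in the arclength coordinate with $\tau_i(u_i)=0$ and $\tau_i(v_i)=\ell$. By the choice of $A$ there is $D$, independent of $g$ and $n$, such that
$$|\tau_i(u_{i+1})-\ell|\le D,\qquad |\tau_{i+1}(v_i)|\le D.$$
Let $D_1=3B+2D+1$. We may ignore finitely many $g$, so we assume $|o'\,go'|\ge D_1+D$.

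\medskip\noindent{\bf Claim.} If $\tau_i(x)\le\ell-D_1$, then $|\tau_{i+1}(x)|\le D_1$. If $\tau_{i+1}(x)\ge D_1$, then $|\tau_i(x)-\ell|\le D_1$.

\medskip
The two statements are symmetric, and we prove the first. The segment $[x,u_{i+1}]$ contains a point $z$ within $B+D$ of $v_i$. Hence $|\tau_{i+1}(z)|\le B+2D$. Suppose $|\tau_{i+1}(x)|>D_1$. Then the point $y$ of this segment with $|yu_{i+1}|=D_1-B$ is within $B$ of $A^{i+1}$, and it lies on $[z,u_{i+1}]$. Therefore
$$|\tau_{i+1}(z)|\ge|zu_{i+1}|-d_0(z,A^{i+1})\ge|yu_{i+1}|-d_0(y,A^{i+1})\ge D_1-2B,$$
a contradiction. This proves the claim.

Let $J$ bound the $d_0$-distance covered by a coarse $d$-geodesic in unit time. Fix $n$ with $\ell\ge2(D_1+B+J)$. Below, $C$ denotes constants independent of $g$. Let $m_i$ be the midpoint of $[u_i,v_i]$, so $m_{i+1}=\gamma m_i$. By the claim and induction,
$$|\tau_i(m_j)|\le D_1\quad(j<i),\qquad |\tau_i(m_j)-\ell|\le D_1\quad(j>i).$$
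So $[m_0,m_{i+1}]$ passes within $B$ of $m_i$, and $|\gamma|\ge|m_0m_1|-2B\ge|o\,go|-C$. It follows that $d(o,go)\ge|\gamma|_d-C\ge|o\,go|-C$. Thus $d\ge d_0-C$ on $X$.

For the reverse inequality, let $\alpha$ be a coarse $d$-geodesic from $m_{-1}$ to $m_{N+1}$. Its parameter length is $N|\gamma|+o(N)$. Sample it at its endpoints and at integer times. For $0\le i\le N$, let $t_i$ be the first sampled time with $\tau_i(\alpha(t_i))\ge\ell/2$. This value of $\tau_i$ is at most $\ell/2+J$, and the claim gives $t_i\le t_{i+1}$. For large $N$, some $i$ therefore satisfies
$$t_{i+1}-t_i\le|\gamma|+1\le|m_0m_1|+1.$$
Put $x=\alpha(t_i)$ and $x'=\alpha(t_{i+1})$. By the claim and Lemma \ref{contracting}, $[x,x']$ passes within $B+J$ of $m_{i+1}$, and $[x,m_{i+1}]$ passes within $B+J$ of $m_i$. Hence
$$|xm_i|+|m_0m_1|+|m_{i+1}x'|-C\le|xx'|\le d(x,x')+C\le|m_0m_1|+C.$$
So $|xm_i|$ and $|x'm_{i+1}|$ are bounded, and $d(m_i,m_{i+1})\le|m_0m_1|+C$. This gives $d(o,go)\le|o\,go|+C$.
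\end{proof}

\section{The case of higher rank}

\subsection{A metric defined by gates}

Fix an integer $m\ge1$, and assume:
\begin{itemize}
\item[(F$_m$)] Every geodesic segment of length $T$ is the edge $[0,T]\times\{0\}$ of an isometrically embedded copy of the Euclidean set $[0,T]\times[0,\infty)^m$.
\end{itemize}
For each $k\ge1$, suppose we are given points $a_k,b_k\in X$ and numbers $W_k,V_k,H_k,S_k\ge1$. Put $L_k=|a_kb_k|$ and $P_k=4^kH_k^2$. We require:
\begin{itemize}
\item[(G1)] $H_1+\dots+H_{k-1}\le W_k\le H_k\le S_k\le P_k$ and $W_k+V_k\le L_k/2$. The sequence $L_k$ increases to infinity, and $H_k/L_k\to0$.
\item[(G2)] No $\gamma\ne1$ satisfies both $|a_k\,\gamma a_k|\le8S_k$ and $|b_k\,\gamma b_k|\le17S_k+4V_k$.
\item[(G3)] $\dfrac{4P_k}{S_k}\Big(\dfrac{32\sqrt m\,W_k}{H_k}\Big)^m<\dfrac14$.
\end{itemize}
A \emph{gate of level $k$} is a pair of open balls $B(\gamma a_k,W_k)$, $B(\gamma b_k,V_k)$ with $\gamma\in\Gamma$. We will force paths that meet both balls of a gate to pay a toll. The use of prescribed cheap paths to design a metric goes back to Hedlund \cite{hedlund}.

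For $\Delta>0$ put
$$\omega(\Delta)=\sum_{k\ge1}H_k\min\{1,\Delta/P_k\},\qquad \eta(\Delta)=\frac{\omega(\Delta)^2}{2\Delta},$$
and let $\eta(0)=0$. The $k$-th term of the sum is at most $2^{-k}\sqrt\Delta$, and at most $4^{-k}\Delta$. Hence $\omega(\Delta)\le\Delta$ and $\eta(\Delta)\le\min\{1,\Delta\}$. By dominated convergence, $\eta(\Delta)\to0$ as $\Delta\to\infty$.

Let $I$ be a closed interval containing $0$, possibly unbounded or a single point. A path $\sigma:I\to X$ is \emph{admissible} if
\begin{equation}\label{rough}
|s-t|\le|\sigma(s)\sigma(t)|\le|s-t|+\eta(|s-t|)\qquad(s,t\in I),
\end{equation}
and there is no gate both of whose balls meet $\sigma(I)$. We extend $\sigma$ to $\R$ by constants. Let $\Lambda$ be the space of admissible paths, with the topology of locally uniform convergence. The paths are $2$-Lipschitz and the conditions are closed. So $\{\sigma\in\Lambda:|o\,\sigma(0)|\le R\}$ is compact for every $R$. We identify $x\in X$ with the constant path at $x$.

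For $x\in X$ define
$$\Phi_x(\sigma)=\sup_t\big(|x\,\sigma(t)|-|t|\big).$$
Then $|x\,\sigma(0)|\le\Phi_x(\sigma)\le|x\,\sigma(0)|+1$, and $\Phi_x(y)=|xy|$ for $y\in X$. For two admissible paths put
$$\delta(\sigma,\sigma')=\sup_x|\Phi_x(\sigma)-\Phi_x(\sigma')|,$$
$$\kappa(\sigma,\sigma')=\sup_k\ \min\Big\{\frac1k,\ \sup_{|t|\le2L_k}|\sigma(t)\sigma'(t)|\Big\}.$$
We call $\kappa$ the \emph{toll}. It tends to $0$ as $\sigma'\to\sigma$. So does $\delta$, because \eqref{rough} gives, for every $R$,
$$\delta(\sigma,\sigma')\le\sup_{|t|\le R}|\sigma(t)\sigma'(t)|+\sup_{\Delta\ge R}\eta(\Delta).$$

A \emph{chain} is a finite sequence in $\Lambda$ in which each step is of one of two kinds.
\begin{itemize}
\item A \emph{shift} replaces $\sigma$ by $\sigma(\cdot+s)$, where $s\in I$ and $|s|\le1$. It costs $|s|$.
\item A \emph{jump} replaces $\sigma$ by any $\sigma'$ with $|\sigma(0)\sigma'(0)|\le1$. It costs $\delta(\sigma,\sigma')+\kappa(\sigma,\sigma')$.
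\end{itemize}
Every step is reversible and costs at most $3$. Let $d(\sigma,\sigma')$ be the infimum of the costs of the chains from $\sigma$ to $\sigma'$. This is a $\Gamma$-invariant pseudo-metric on $\Lambda$. Note that
\begin{equation}\label{Phi}
\text{a step changes each $\Phi_x$ by at most its cost minus its toll,}
\end{equation}
where the toll of a shift is $0$.

\begin{lemma}\label{realized}
The restriction of $d$ to $X$ is a properly realized competitor, and $d_0\le d\le2d_0$.
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{Phi}. A jump between two points of $X$ at distance $u\le1$ costs $2u$, which gives the upper bound.

The pseudo-metric $d$ is continuous on $\Lambda$, because $d\le\delta+\kappa$ for nearby paths. By \eqref{Phi}, the point $\sigma(0)$ stays bounded on $d$-bounded sets. So the metric quotient $Z$ of $(\Lambda,d)$ is proper, and $\Gamma$ acts on it geometrically.

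Choose a closed ball $Q\subset Z$ such that any two points at distance at most $3$ lie in a common translate of $Q$. Embed $Q$ isometrically in the Banach space of continuous functions on $Q$, and let $Q'$ be its closed convex hull. This is a compact geodesic space. For each $\gamma\in\Gamma$, glue a copy of $Q'$ to $Z$ along $\gamma Q$. The resulting space $Y$ is proper, contains $Z$ isometrically, and carries a geometric action of $\Gamma$. Every step of a chain is realized in $Y$ by a path no longer than its cost. So $Y$ is a length space, and hence geodesic. Since $X$ is cobounded in $Y$, the metric $d$ is coarsely geodesic on $X$.
\end{proof}

\subsection{Avoiding the gates}

\begin{prop}\label{asymptotic}
The competitor $d$ is asymptotic to $d_0$.
\end{prop}

\begin{proof}
Let $x,x'\in X$ with $T=|xx'|$ large, and let $K$ be the largest index with $L_K\le2T+2$. By (G1), a path on $[0,T]$ satisfying \eqref{rough} cannot meet both balls of a gate of level greater than $K$. We will construct an admissible path $\sigma:[0,T]\to X$ that stays within $2H_K$ of the geodesic $[x,x']$. Then Lemma \ref{realized} gives
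$$d(x,x')\le T+6+8H_K=T+o(T),$$
as required.

We work in the coordinates $[0,T]\times[0,\infty)^m$ given by (F$_m$). We define functions $y_K,\dots,y_1$, in this order, and put
$$\sigma_k(t)=\Big(t,\ \sum_{k\le j\le K}y_j(t)\Big),\qquad \sigma_{K+1}(t)=(t,0),\qquad \sigma=\sigma_1.$$
The function $y_k$ takes values in the cube $[0,H_k/\sqrt m]^m$ and is affine on each \emph{block} $[nP_k,(n+1)P_k]$. So it is determined by its \emph{nodes} $y_k(nP_k)$. For any choice of nodes, the second coordinate of $\sigma_k$ has modulus of continuity $\omega$. In particular it is $1$-Lipschitz, and $\sigma_k$ satisfies \eqref{rough}. Also $\sigma$ stays within $W_k$ of $\sigma_k$, and within $2H_k$ of $\sigma_{k+1}$.

Suppose that $\sigma_{k+1}$ has been defined. We drop the index $k$ from the data. Say that $\gamma$ \emph{threatens} at time $s$ if, for some $t$,
$$|\sigma_{k+1}(s)\,\gamma a|<3H,\qquad |\sigma_{k+1}(t)\,\gamma b|<V+2H.$$
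If $\sigma$ meets both balls of the gate given by $\gamma$, then $\gamma$ threatens at some time $s$ with $|\sigma_k(s)\,\gamma a|<2W$. So it is enough to choose $y_k$ such that, over each block, $\sigma_k$ avoids $B(\gamma a,2W)$ for every $\gamma$ that threatens in this block.

We first count these $\gamma$. For any threat,
$$L-5H-V-1\le|t-s|\le L+5H+V.$$
Consider two threats $(\gamma,s,t)$ and $(\gamma',s',t')$ such that $|s-s'|\le S$ and $t-s$, $t'-s'$ have the same sign. Then $|t-t'|\le S+10H+2V+1$, and so
$$|\gamma a\,\gamma'a|\le S+6H+1\le8S,\qquad |\gamma b\,\gamma'b|\le S+14H+4V+2\le17S+4V.$$
By (G2), $\gamma=\gamma'$. Hence at most $4P/S$ elements threaten in any one block.

Now choose the nodes independently and uniformly in the cube. Fix a block and an element $\gamma$. The part of $B(\gamma a,2W)$ lying over the block has diameter at most $4W$. If it is nonempty, fix a point $(s_1,c)$ in it. If $\sigma_k$ meets this part, then the second coordinate of $\sigma_k(s_1)$ is within $8W$ of $c$. So $y_k(s_1)$ lies in a fixed ball of radius $8W$. It is a convex combination of two nodes, one of which has weight at least $1/2$. Given the other node, this one must lie in a ball of radius $16W$. The probability of this is at most $(32\sqrt m\,W/H)^m$. By (G3), each block fails with probability less than $1/4$.

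By Markov's inequality, each node of even index has a value for which both adjacent blocks fail with conditional probability less than $1/2$. Fix such values. Then each node of odd index has a value for which neither adjacent block fails. This defines $y_k$.
\end{proof}

\subsection{The cost of crossing a gate}

We will use the following case of the CAT(0) inequality. Let $c:[0,T]\to X$ be the geodesic from $x$ to $y$, and let $t\in[0,T]$. If $|xp|\le t$ and $|py|\le T-t+E$, then
\begin{equation}\label{cat}
|p\,c(t)|^2\le\frac{T-t}{T}\,t^2+\frac tT(T-t+E)^2-t(T-t)\le2Et+E^2.
\end{equation}

\begin{lemma}\label{toll}
Suppose that $d(x,y)<T+E$, and put $R(t)=\sqrt{2Et+E^2}+4$. Let $[s_i,t_i]\subset[0,T]$ be intervals with disjoint interiors. Suppose that for each $i$ there are $k_i$ and $\gamma_i$ such that $t_i-s_i\le L_{k_i}$ and
$$|c(s_i)\,\gamma_ia_{k_i}|+R(s_i)<W_{k_i},\qquad |c(t_i)\,\gamma_ib_{k_i}|+R(t_i)<V_{k_i}.$$
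Then $\sum_i1/k_i\le E$.
\end{lemma}

\begin{proof}
Take a chain from $x$ to $y$ of cost less than $T+E$. By \eqref{Phi}, its cost is at least $T$ and its total toll is at most $E$. For $t\in[0,T]$, let $\sigma^t$ be the last path of the chain at which the accumulated cost $t'$ is at most $t$. Then $t'\ge t-3$. By \eqref{Phi}, the point $p=\sigma^t(0)$ satisfies $|xp|\le t'$ and $|py|\le T-t'+E$. So $|p\,c(t)|\le R(t)-1$ by \eqref{cat}.

It suffices to show that the part of the chain from $\sigma^{s_i}$ to $\sigma^{t_i}$ has total toll at least $1/k$, where $k=k_i$. Suppose not. Then each jump in this part moves the path by at most its toll on the interval $[-2L_k,2L_k]$. The shifts in this part have total size at most $L_k+3\le2L_k$. Following the chain backwards, we see that $\sigma^{t_i}(0)$ is within $1/k$ of a point of $\sigma^{s_i}$. Hence $\sigma^{s_i}$ meets $B(\gamma_ib_k,V_k)$. It also meets $B(\gamma_ia_k,W_k)$, at time $0$. This contradicts admissibility.
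\end{proof}

\subsection{Spaces of higher rank}

\begin{lemma}\label{ray}
If $X$ is geodesically complete and has no Euclidean factor, then some point of $\partial X$ is fixed by no $\gamma\ne1$.
\end{lemma}

\begin{proof}
Let $\gamma\ne1$. Its displacement function is convex and attains its minimum on a nonempty closed convex set $\Min(\gamma)$. If $\gamma$ fixes $\xi\in\partial X$, then the displacement is bounded along every ray to $\xi$, and so it is non-increasing there. Thus every ray from $\Min(\gamma)$ to $\xi$ lies in $\Min(\gamma)$.

Suppose that the fixed set of $\gamma$ in $\partial X$ has an interior point. By geodesic completeness, $\Min(\gamma)$ then contains arbitrarily large balls. By cocompactness, conjugates of $\gamma$ have displacement exactly $|\gamma|$ on arbitrarily large balls about $o$. By properness there are only finitely many such conjugates, so one of them has constant displacement on $X$. It is not the identity, so it splits off a Euclidean factor \cite[II.6.8]{BH}. This is a contradiction. Hence the fixed sets are closed and nowhere dense, and Baire's theorem applies.
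\end{proof}

\begin{thm}\label{main}
Suppose that $X$ is geodesically complete and has no Euclidean factor, and that every geodesic line bounds a flat half-plane. Then there is a properly realized competitor that is asymptotic to $d_0$ but not coarsely equal to it.
\end{thm}

\begin{proof}
Condition (F$_1$) holds. Let $\rho$ be the ray from $o$ to the point given by Lemma \ref{ray}. For $\gamma\ne1$ the function $t\mapsto|\rho(t)\,\gamma\rho(t)|$ is convex and unbounded, so it grows linearly.

We define the data inductively, starting with $W_1=1$. Put
$$H_k=1000W_k,\quad S_k=P_k,\quad a_k=o,\quad b_k=\rho(L_k),\quad V_k=L_k^{2/3},\quad W_{k+1}=4L_k,$$
where $L_k\ge kH_k$ is large. Only finitely many $\gamma$ move $o$ by at most $8S_k$. For large $L_k$, each nontrivial one moves $\rho(L_k)$ by more than $17S_k+4V_k$. This is (G2). Conditions (G1) and (G3) are immediate. By Lemma \ref{realized} and Proposition \ref{asymptotic}, we obtain a properly realized competitor $d$ asymptotic to $d_0$.

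Suppose that $d<d_0+E$ everywhere. Apply Lemma \ref{toll} to the segment $[o,\rho(L_K)]$, the intervals $[W_k/2,L_k]$ for $k_0\le k\le K$, and the identity element. The intervals are disjoint. The hypotheses hold if $k_0$ is large in terms of $E$, because $R(t)=O(\sqrt t)$. So $\sum_{k=k_0}^K1/k\le E$ for every $K$, which is absurd.
\end{proof}

\subsection{Symmetric spaces of rank at least four}

Until the end of Section \ref{two}, $X=G/K$ is a symmetric space of noncompact type, $G=\Isom(X)^0$, $K$ is the stabilizer of $o$, and $\Gamma<G$ is a uniform lattice. Let $\mu$ and $\lambda$ be the Cartan and Jordan projections, so that $\|\mu(g)\|=|o\,go|$ and $\|\lambda(g)\|=|g|$. We quote a result of Abels, Margulis and Soifer \cite{AMS} and Benoist \cite{benoist}, in the form of \cite[Theorem 4.12]{GGKW}.

\begin{lemma}\label{AMS}
There are a finite set $\mathcal F\subset\Gamma$ and a constant $C$ such that for every $g\in\Gamma$ some $f\in\mathcal F$ satisfies $\|\lambda(gf)-\mu(g)\|\le C$.
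\end{lemma}

We also need a quantitative form of Lemma \ref{ray}.

\begin{lemma}\label{aperiodic}
There are $\ep,C_0>0$ and elements $g\in\Gamma$, with $L=|o\,go|$ arbitrarily large, such that $|g|\ge L-C_0$ and no $\gamma\ne1$ moves both $o$ and $go$ by at most $\ep L$.
\end{lemma}

\begin{proof}
It suffices to find, for every large $L$, a point $z$ with $|oz|=L$ such that no $\gamma\ne1$ moves both $o$ and $z$ by at most $\ep L$. Indeed, by cocompactness and Lemma \ref{AMS}, some point $go$ at bounded distance from $z$ satisfies $|g|\ge|o\,go|-C_0$, and we can then halve $\ep$.

Fix a regular unit vector $u$ in the Cartan subspace. For an endomorphism $T$ of the Lie algebra of $G$, let $T^-$ be the sum of the blocks of $T$ that map an eigenspace of $\ad u$ to one with a smaller eigenvalue. Put
$$q_T(k)=\|(\Ad k^{-1}\circ T\circ\Ad k)^-\|\qquad(k\in K),$$
using the Hilbert--Schmidt norm. Let $z=k\exp(Lu)o$. Conjugation by $\exp(Lu)$ expands these blocks exponentially. So there are $c,C>0$ such that
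\begin{equation}\label{small}
|z\,\gamma z|\le\ep L\quad\Longrightarrow\quad q_{\Ad\gamma}(k)\le Ce^{(C\ep-c)L}.
\end{equation}

The subspace $\mathcal K=\{T:q_T\equiv0\}$ is invariant under $G$. This is because $G=KP$, where the minimal parabolic subgroup $P$ preserves the condition $T^-=0$. The eigenvalues of $u$ on $\mathcal K$ are nonnegative, and they sum to zero since $G$ is semisimple. So $u$ acts trivially on $\mathcal K$. Since $u$ is regular, so does $G$. In other words, $\mathcal K$ commutes with $\Ad G$.

Let $\gamma\ne1$ with $|o\,\gamma o|\le\ep L$. The center of $\Gamma$ is trivial, so $\gamma$ fails to commute with some $h$ in a fixed finite generating set. By discreteness, $\Ad(\gamma h\gamma^{-1}h^{-1})$ is a definite distance away from the identity. Hence $\|[\Ad\gamma,\Ad h]\|\ge c\,e^{-C\ep L}$, after adjusting $c$ and $C$. A bound of the same form then holds for the distance from $\Ad\gamma$ to $\mathcal K$, and therefore for $\max q_{\Ad\gamma}$.

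The functions $q_T^2$ lie in a finite-dimensional space of real analytic functions on the compact connected group $K$. For such a space there are $C,\beta>0$ such that the set $\{|f|\le\nu\max|f|\}$ has Haar measure at most $C\nu^\beta$, for all $f\neq0$ in the space and all $\nu>0$. This follows from \cite[Proposition 3.4]{KM} and compactness. By \eqref{small}, each $\gamma$ thus excludes a set of $k$ of measure at most $Ce^{(C\ep-c')L}$, where $c'>0$. There are at most $Ce^{C\ep L}$ elements $\gamma$ to consider. For small $\ep$ and large $L$, some $k$ is not excluded.
\end{proof}

\begin{thm}\label{power}
Suppose that $X$ has rank $r\ge4$, and let $a<\frac{r-3}{3r-5}$. There is a properly realized competitor $d$ asymptotic to $d_0$, and there are pairs of points with $d_0\to\infty$, such that $d-d_0\ge d_0^{\,a}$ on these pairs.
\end{thm}

\begin{proof}
Condition (F$_m$) holds with $m=r-1$. Choose $w$ with
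$$\frac12<w<1-\frac1m,\qquad a<\frac{2w-1}{2w+1}.$$
This is possible because the last fraction equals $\frac{r-3}{3r-5}$ at $w=1-1/m$. Take $g_k$ as in Lemma \ref{aperiodic}, and put
$$a_k=o,\quad b_k=g_ko,\quad W_k=V_k=L_k^w,\quad H_k=S_k=\frac{\ep L_k}{21k}.$$
For fixed $k$, the left side of (G3) is a constant times $L_k^{1-m(1-w)}$, and this exponent is negative. So (G1) and (G3) hold if $L_k$ grows fast enough, and (G2) is Lemma \ref{aperiodic}. We may also assume $L_k\ge e^k$. Let $d$ be the resulting competitor.

Fix a large $k$, and drop it from the notation for $g$, $L$ and $W$. Let $N=\lfloor\theta W/\sqrt L\rfloor$, where $\theta>0$ is a small constant. Put $x_i=g^io$. Let $c$ be the geodesic from $x_0$ to $x_N$, and $T$ its length. Then $N(L-C_0)\le T\le NL$. By \eqref{cat},
$$|x_i\,c(iL)|\le C N\sqrt L\qquad(0\le i\le N-1),$$
with $C$ depending only on $C_0$.

Suppose that $d(x_0,x_N)<T+E$ with $E=N/(2k)$. Then $R(t)\le CN\sqrt L$ on $[0,T]$ as well. If $\theta$ is small, Lemma \ref{toll} applies to the intervals $[iL,(i+1)L]$ and the elements $g^i$, for $0\le i\le N-2$. It gives $(N-1)/k\le N/(2k)$, which is false. So $d(x_0,x_N)-T\ge N/(2k)$. Finally $N\asymp L^{w-1/2}$, $T\asymp L^{w+1/2}$ and $k\le\log L$. Hence $N/(2k)\ge T^a$ for large $k$.
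\end{proof}

\section{Symmetric spaces of rank two}\label{two}

In a plane, two paths with different slopes must cross. Bangert \cite{bangert} used this principle to study the stable norm of a $2$-torus. We apply it inside a periodic flat. The next lemma keeps efficient paths near the flat.

\begin{lemma}\label{near}
For every $C_1$ there are $K_0$ and $C$ with the following property, for all large $L$. Let $F$ be a maximal flat with nearest point projection $\pi$. Let $p$ be a unit vector of $F$ making an angle at least $\theta=K_0/\sqrt L$ with the walls, and put $\varphi=\langle p,\pi(\cdot)\rangle$. If
$$|x_-x|\le L+C_1,\qquad|xx_+|\le L+C_1,\qquad\varphi(x_+)-\varphi(x_-)\ge2L-C_1,$$
then $d_0(x,F)\le C\sqrt L$.
\end{lemma}

\begin{proof}
We first show that $\varphi$ is $(1-c\theta^2)$-Lipschitz along paths at distance at least $1$ from $F$, where $c>0$ depends only on $X$. The map $\pi$ factors through the $1$-Lipschitz projection to the closed $1$-neighborhood of $F$. So it suffices to bound $d\varphi$ at $\exp(n)$, where $n$ is a unit normal vector of $F$.

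Every tangent vector there is $J(1)$ for a Jacobi field along $\exp(tn)$ with $J(0)=u$ tangent to $F$ and $J'(0)\perp F$. Moreover $d\pi(J(1))=u$. In a parallel frame,
$$(|J|^2)''=2|J'|^2+2|[n,J]|^2,\qquad(|J|^2)'(0)=0.$$
Also $|[n,u]|\le|[n,J(t)]|+C\int_0^t|J'|$. Therefore
$$|J(1)|^2-|u|^2\ge\int_0^{1/2}\big(|J'|^2+|[n,J]|^2\big)\,dt\ge c\,|[n,u]|^2.$$
If the angle between $u$ and $p$ is at most $\theta/2$, then $|[n,u]|\ge c\theta|u|$. Otherwise $\langle p,u\rangle\le\cos(\theta/2)|u|$. In both cases $\langle p,u\rangle\le(1-c\theta^2)|J(1)|$, after decreasing $c$.

The segment $[x_-,x_+]$ has length between $2L-C_1$ and $2L+2C_1$. Suppose its midpoint is farther than $1$ from $F$. By convexity, so is one entire half of the segment. Then
$$\varphi(x_+)-\varphi(x_-)\le2L+2C_1-c\theta^2L/2,$$
which is impossible if $cK_0^2>6C_1$. So the midpoint is within $1$ of $F$. By \eqref{cat}, the point $x$ is within $O(\sqrt L)$ of the midpoint.
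\end{proof}

\begin{thm}\label{ranktwo}
Suppose that $X$ has rank two. If a competitor $d$ has the marked length spectrum of $d_0$, then for some $C$
$$-C\le d-d_0\le C\sqrt{d_0}+C .$$
\end{thm}

\begin{proof}
By Lemma \ref{AMS}, $d(o,go)\ge|gf|_d-C\ge|o\,go|-C$. This is the lower bound. It follows that there is $C_2$ such that every coarse $d$-geodesic $\alpha$ satisfies
\begin{equation}\label{lip}
|\alpha(s)\alpha(t)|\le|s-t|+C_2 .
\end{equation}
Take $C_1\ge3C_2+1$, also large compared with the constant of Lemma \ref{AMS}. Let $K_0$ be given by Lemma \ref{near}.

Consider two distant points. Moving them by $O(\sqrt{d_0})$ changes both $d$ and $d_0$ by $O(\sqrt{d_0})$. So by Lemma \ref{AMS} we may assume that they are $o$ and $\gamma o$, where $L=|\gamma|$ satisfies $|o\,\gamma o|\le L+C_1$, and $\lambda(\gamma)$ makes an angle at least $2\theta$ with the walls. Here $\theta=K_0/\sqrt L$.

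The axes of $\gamma$ fill a flat plane $F$, on which $\gamma$ is a translation by a regular vector $Lp$. The centralizer of $\gamma$ acts cocompactly on $F$. It fixes the direction $p$, so it acts by a lattice of translations. Lemma \ref{near}, applied to $\gamma^{-1}o,o,\gamma o$, shows that $z=\pi(o)$ is within $O(\sqrt L)$ of $o$. It remains to prove that $d(z,\gamma z)\le L+O(\sqrt L)$.

Choose $h$ in the centralizer whose translation direction $q$ satisfies $0<\angle(p,q)\le\theta$, and put $\varphi=\langle q,\pi(\cdot)\rangle$. Let $\alpha:[0,T]\to X$ be a coarse $d$-geodesic from $z$ to $h^Nz$. We let $N\to\infty$ with $\gamma$ and $h$ fixed. Since $|h|_d=|h|$, the function $e(t)=t-\varphi(\alpha(t))$ satisfies $e(T)-e(0)=o(N)$. By \eqref{lip}, $e(t)\ge e(s)-C_2$ whenever $s\le t$.

Let $l$ be the axis of $\gamma$ through $z$. The lines $h^jl$ are parallel and equally spaced, and for $0<j<N$ they separate the ends of $\pi\circ\alpha$ in $F$. So there are times $t_j$ at which $\pi\circ\alpha$ is within $C_2+1$ of $h^jl$. By \eqref{lip}, we can select $n\ge cN$ of the intervals $[t_j-5L,t_j+5L]$ that are disjoint and contained in $[0,T]$, with $c>0$ independent of $N$. The increments of $e$ over these intervals add up to at most $o(N)+(n+1)C_2$. For large $N$, one increment is therefore at most $C_2+1$. On that interval,
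$$\varphi(\alpha(t))-\varphi(\alpha(s))\ge t-s-C_1\qquad(s\le t).$$
Together with \eqref{lip}, this gives
$$\pi\alpha(t)=\pi\alpha(t_j)+(t-t_j)q+O(\sqrt L)=\pi\alpha(t_j)+(t-t_j)p+O(\sqrt L).$$
Lemma \ref{near}, applied to $\alpha(t-L),\alpha(t),\alpha(t+L)$, shows that $\alpha(t)$ is within $O(\sqrt L)$ of $\pi\alpha(t)$ for $|t-t_j|\le4L$.

The points $h^j\gamma^iz$ are spaced at distance $L$ along $h^jl$. Hence, for some $i$ and $t$, the points $\alpha(t)$ and $\alpha(t+L)$ are within $O(\sqrt L)$ of $h^j\gamma^iz$ and $h^j\gamma^{i+1}z$ respectively. By invariance, $d(z,\gamma z)\le L+O(\sqrt L)$. The implied constants do not depend on $\gamma$, $h$ or $N$.
\end{proof}

\section{Marked length spectrum}

Let $M$ be a closed nonpositively curved manifold whose universal cover has no Euclidean factor. We say that $M$ has \emph{rank one} if some geodesic of the universal cover bounds no flat half-plane. By rank rigidity \cite{ballmann85,BS}, this fails exactly when the universal cover is a product or a symmetric space of higher rank.

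\begin{cor}\label{dichotomy}
Let $M$ be a closed nonpositively curved manifold whose universal cover $(X,d_0)$ has no Euclidean factor, and let $\Gamma=\pi_1(M)$. The following are equivalent.
\begin{enumerate}[(a)]
\item Every competitor with the marked length spectrum of $d_0$ is coarsely equal to $d_0$.
\item Every properly realized competitor asymptotic to $d_0$ is coarsely equal to $d_0$.
\item $M$ has rank one.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (a) $\Rightarrow$ (b) is clear, and (b) $\Rightarrow$ (c) is Theorem \ref{main}. If (c) holds, then $\Gamma$ contains an element of rank one by Ballmann \cite{ballmann82}. It is not virtually cyclic, since $X$ is not a line. So Theorem \ref{rankone} gives (a).
\end{proof}

The positive results apply to a second Riemannian manifold of any dimension and any curvature.

\begin{cor}\label{manifold}
Let $M$ be as above, and let $M'$ be a closed Riemannian manifold. Suppose that an isomorphism $\pi_1(M)\to\pi_1(M')$ preserves the marked length spectrum. Let $f:X\to\tilde M'$ be a continuous equivariant map, or any equivariant quasi-isometry.
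\begin{enumerate}[(i)]
\item If $M$ has rank one, then $f$ is a $(1,C)$-quasi-isometry.
\item If $M$ is locally symmetric of rank two, then $f$ distorts every distance $t$ by at most $C\sqrt t+C$.
\end{enumerate}
\end{cor}

\begin{proof}
By the \v Svarc--Milnor lemma, the pull-back of the metric of $\tilde M'$ is a competitor. Apply Corollary \ref{dichotomy} in case (i). In case (ii), apply Theorem \ref{ranktwo} to the finite index subgroup $\pi_1(M)\cap\Isom(X)^0$.
\end{proof}

We end with the question of Gromov.

\begin{cor}\label{gromovcor}
Let $\Gamma$ be a uniform lattice in the isometry group of an irreducible symmetric space $X$ of noncompact type and rank at least two. Then $\Gamma$ acts geometrically on a proper geodesic space $Y$ with the following properties. The two actions have the same marked length spectrum. For every $a>0$, the spaces $X$ and $Y$ are equivariantly $(1+a,C_a)$-quasi-isometric. No map $Y\to X$ is a $(1,C)$-quasi-isometry, for any $C$.
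\end{cor}

\begin{proof}
Let $\iota:X\to Y$ be given by Theorem \ref{main}, and let $d$ be the induced metric on $X$. The first two properties hold because $d$ is asymptotic to $d_0$. Suppose that $f:Y\to X$ is a $(1,C)$-quasi-isometry. Then $f\circ\iota$ is a quasi-isometry of $X$. By Kleiner and Leeb \cite{KL}, it is at bounded distance from an isometry. Hence $d-d_0$ is bounded, a contradiction.
\end{proof}

\end{document}
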